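\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pp}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\U}{\mathcal U}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Boundary condensation in the Keller--Segel system]
{A short proof of boundary condensation in the stationary Keller--Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann problem
\[
-\Delta u+u=\la e^u\quad\text{in }\Om,\qquad \pp_\nu u=0\quad\text{on }\pp\Om,
\]
which describes the steady states of the Keller--Segel system in a smooth bounded domain $\Om$. Del Pino, Pistoia and Vaira proved that in the plane, along a sequence $\la\to0$, it has solutions whose mass is of order $|\ln\la|$ and condenses on the whole of $\pp\Om$. We give a short, self-contained proof, based on a two-scale expansion and one integration by parts. The same proof covers every dimension $n\ge2$, as those authors conjectured.
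\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

The model of Keller and Segel \cite{KS} describes cells that drift up the gradient of a chemical which they produce themselves. At equilibrium, the cell density $v>0$ and the chemical concentration $u$ satisfy
\[
\nabla\cdot(\nabla v-v\nabla u)=0,\quad -\Delta u+u=v\quad\text{in }\Om,
\qquad \pp_\nu u=\pp_\nu v=0\quad\text{on }\pp\Om .
\]
Here $\Om\subset\mathbb R^n$ is a bounded domain with $C^\infty$ boundary and $\nu$ is the \emph{inner} unit normal. The first equation, with the boundary conditions, forces $ve^{-u}$ to be a constant $\la>0$. The system is therefore equivalent to
\begin{equation}\label{pb}
-\Delta u+u=\la e^u\quad\text{in }\Om,\qquad \pp_\nu u=0\quad\text{on }\pp\Om .
\end{equation}

Problem \eqref{pb} was studied on an interval by Schaaf \cite{Sc} and in a ball by Biler \cite{Bi}. In the plane, if the mass $\int_\Om\la e^u$ stays bounded as $\la\to0$, blow-up takes place at finitely many points \cite{SS,WW}. Solutions of this type were constructed in \cite{DW}. Pistoia and Vaira \cite{PV} found radial solutions in a ball whose mass diverges and accumulates on the boundary sphere. Del Pino, Pistoia and Vaira \cite{DPV} then removed the symmetry assumption for $n=2$, and conjectured that this can also be done for $n\ge3$. Further radial solutions appear in \cite{BCN,BCR}, and concentration on submanifolds of the boundary of symmetric domains in \cite{AP}. Related layers for the Liouville equation are treated in \cite{KPV,So}.

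We recall from \cite{DPV}, in different notation, the expected shape of these solutions. Write
\begin{equation}\label{param}
\la=\frac4{\e^2}\,e^{-\sqrt2/\e}=\frac2{h^2}\,e^{-1/h},\qquad h=\frac{\e}{\sqrt2}.
\end{equation}
This is an increasing change of parameter near $0$, and $h|\ln\la|\to1$ as $\la\to0$. Let $y$ be the distance to $\pp\Om$. For each $b>0$, the equation $u_{yy}+\la e^u=0$ has an even solution, given by
\[
\la e^u=\frac{b^2}{2h^2}\cosh^{-2}\Big(\frac{by}{2h}\Big).
\]
For $h\ll y\ll1$ it satisfies $hu\approx1-by$. Away from the layer $\la e^u$ is negligible, so $hu$ should approach the solution $\U_0$ of
\begin{equation}\label{U0}
-\Delta\U_0+\U_0=0\quad\text{in }\Om,\qquad \U_0=1\quad\text{on }\pp\Om,
\end{equation}
and $b$ should equal $-\pp_\nu\U_0$. In the statement below, $|\cdot|$ denotes Lebesgue measure and $\delta_{\pp\Om}$ the surface measure of $\pp\Om$.

\begin{theorem}\label{main}
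Let $\Om\subset\mathbb R^n$, $n\ge2$, be a smooth bounded domain. There are constants $\e_0,C>0$ and a set $\mathcal I\subset(0,\e_0)$ with
\begin{equation}\label{density}
|(0,r)\setminus\mathcal I|\le Cr^2\qquad\text{for }0<r\le\e_0,
\end{equation}
such that, for $\e\in\mathcal I$ and $\la$ given by \eqref{param}, problem \eqref{pb} has a solution $u_\la\in C^\infty(\Ob)$ with
\begin{equation}\label{unif}
\|\e u_\la-\sqrt2\,\U_0\|_{L^\infty(\Om)}\le C\e .
\end{equation}
Moreover, as $\e\to0$ in $\mathcal I$,
\begin{equation}\label{limits}
\frac1{|\ln\la|}\int_\Om\la e^{u_\la}\to\int_\Om\U_0\in(0,+\infty),
\qquad
\e\la e^{u_\la}\rightharpoonup-\sqrt2\,\pp_\nu\U_0\,\delta_{\pp\Om},
\end{equation}
the second limit being in the sense of measures on $\Ob$.
\end{theorem}

By \eqref{density}, $\mathcal I$ contains a sequence $\e_m\to0$. Taking $n=2$ and the corresponding sequence $\la_m$, we recover Theorem 1.1 of \cite{DPV}. We do not know of an earlier proof for general domains when $n\ge3$.

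Some values of $\e$ are left out because eigenvalues of the linearized operator keep crossing zero as $\e\to0$. This resonance was discovered by Malchiodi and Montenegro \cite{MM1,MM2} for the equation $\e^2\Delta u-u+u^p=0$. We owe our general plan to their work: build an approximation of high order, show that the small eigenvalues move monotonically with the parameter, and count them by Weyl's law. This plan was developed further in \cite{MMP,MaM}. Our treatment of the exceptional set is closest to that of Pacard, Pacella and Sciunzi \cite{PPS}.

As stressed in \cite{DPV}, the special difficulty of \eqref{pb} is that the layer interacts strongly with the interior, and that the linearized one-dimensional equation has non-decaying solutions. There it is handled by matching inner and outer expansions, gluing, a projected linear theory in weighted spaces, and an infinite-dimensional reduction to a periodic ODE. We replace these steps by two observations.
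\begin{itemize}
\item[(a)] If $\xi=e^{-(1-\U_0)/h}$ is used as the fast variable, every term in the expansion of $u-\U_0/h$ is a smooth function of $(x,\xi)\in\Ob\times[0,1]$. The interior is the face $\xi=0$, so there is nothing to match, and all orders come from one short induction.
\item[(b)] The monotonicity of the small eigenvalues follows from the divergence theorem, applied to one explicit vector field. No description of the eigenfunctions is needed.
\end{itemize}
Two-scale expansions of boundary layers are classical \cite{VL}. The identity behind (b) is of Rellich--Morawetz type \cite{Re,Mo}, and using it on a spectral window is in the spirit of Mourre's estimate \cite{Mou}. Our contribution is the form of the ansatz and the choice of the multiplier. Unlike \cite{DPV}, we do not locate the resonant values of $\e$; we only bound the measure of the excluded set. Besides standard linear elliptic theory, the proof uses only the min-max principle and Weyl's bound \eqref{weyl}.

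We seek the solution as $U_h+\Phi$, with a main term $U_h$ satisfying $\pp_\nu U_h=0$ and a remainder $\Phi$. Putting $V_h:=\la e^{U_h}$, we can write \eqref{pb} as
\begin{equation}\label{pbPhi}
L_h\Phi=S_h+N_h(\Phi)\quad\text{in }\Om,\qquad\pp_\nu\Phi=0\quad\text{on }\pp\Om,
\end{equation}
where
\[
L_h:=-\Delta+1-V_h,\qquad S_h:=\Delta U_h-U_h+V_h,\qquad N_h(\Phi):=V_h\,(e^\Phi-1-\Phi).
\]
We construct $U_h$ in Section \ref{s2} and bound $S_h$ in Section \ref{s3}. Section \ref{s4} solves \eqref{pbPhi} by contraction, using a bound for $L_h^{-1}$ which is proved in Section \ref{s5}. Throughout, $h$ is small, and $C$ and the constants in $O(\cdot)$ depend only on $\Om$.

\section{The main term}\label{s2}

\subsection{The problem in two-scale variables}
Let $\rho:=1-\U_0\in C^\infty(\Ob)$. By the maximum principle and Hopf's lemma,
\[
0<\rho<1\quad\text{in }\Om,\qquad \rho=0\quad\text{and}\quad b:=\pp_\nu\rho=|\nabla\rho|>0\quad\text{on }\pp\Om .
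\]
In particular $\rho$ is comparable to the distance to $\pp\Om$. Fix a small $\rho_0>0$ and a positive function $\beta\in C^\infty(\Ob)$ with $\beta=|\nabla\rho|^2$ on $\{\rho\le\rho_0\}$. Set $Y:=\nabla\rho/\beta$, so that
\[
Y\cdot\nabla\rho=1\quad\text{on }\{\rho\le\rho_0\},\qquad Y=\nu/b\quad\text{on }\pp\Om .
\]

Let $Q:=\Ob\times[0,1]$, with points $(x,\xi)$, and put $\Gamma:=\pp\Om\times\{1\}$ and $D:=\xi\pp_\xi$. To a function $W\in C^\infty(Q)$ we associate
\begin{equation}\label{ansatz}
u(x)=h^{-1}\U_0(x)+W\big(x,e^{-\rho(x)/h}\big).
\end{equation}
Evaluating at $\xi=e^{-\rho(x)/h}$, we have $\la e^u=2h^{-2}\xi e^W$ by \eqref{param}, and $\nabla$ acts on $W$ as $\nabla_x-h^{-1}\nabla\rho\,D$. Hence, by \eqref{U0},
\begin{align}
h^2(\Delta u-u+\la e^u)&=\mathcal E_h(W)+(|\nabla\rho|^2-\beta)D^2W&&\text{in }\Om,\label{eqW}\\
h\,\pp_\nu u&=-b\,(1+DW-hY\cdot\nabla_xW)&&\text{on }\pp\Om,\label{bcW}
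\end{align}
where
\[
\mathcal E_h(W):=\beta D^2W+2\xi e^W-h\,(2\nabla\rho\cdot\nabla_x+\Delta\rho)DW+h^2(\Delta_x-1)W .
\]
We call $W\in C^\infty(Q)$ \emph{admissible} if $(\Delta_x-1)W=0$ on the face $\xi=0$.

\subsection{The first profile and its linearization}
Let $c_0$ solve $\Delta c_0=c_0$ in $\Om$, $c_0=\ln\beta$ on $\pp\Om$. The function $A:=e^{c_0}/\beta$ is smooth and positive on $\Ob$, and equals $1$ on $\pp\Om$. Define
\[
W_0:=c_0-2\ln(1+A\xi),\qquad Z:=1+DW_0=\frac{1-A\xi}{1+A\xi}.
\]
Then $W_0$ is admissible, and
\begin{equation}\label{W0}
2\xi e^{W_0}=\beta\,\frac{2A\xi}{(1+A\xi)^2}=-\beta D^2W_0\quad\text{in }Q,
\qquad Z=0,\quad DZ=-\tfrac12\quad\text{on }\Gamma .
\end{equation}
Applying $D$ to the equation $\beta D^2W_0+2\xi e^{W_0}=0$ gives
\[
\mathcal LZ=0,\qquad\text{where }\ \mathcal L:=\beta D^2+2\xi e^{W_0}.
\]

\begin{lemma}\label{ode}
Let $R\in C^\infty(Q)$ vanish at $\xi=0$, and let $g\in C^\infty(\pp\Om)$. There is an admissible $W$ such that $\mathcal LW=R$ in $Q$ and $DW=g$ on $\Gamma$.
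\end{lemma}

\begin{proof}
Write $R=\beta\xi F$ with $F\in C^\infty(Q)$. Where $Z\ne0$, the equation $\mathcal L(Z\zeta)=R$ reads $\pp_\xi(\xi Z^2\pp_\xi\zeta)=ZF$. Choose $\xi_0\in(0,1)$ with $\xi_0\max A<1$, so that $Z>0$ for $\xi\le\xi_0$. Then
\[
\psi(x,\xi):=Z(x,\xi)\int_0^\xi\frac1{Z(x,\eta)^2}\int_0^1(ZF)(x,s\eta)\,ds\,d\eta
\]
is a smooth solution of $\mathcal L\psi=R$ on $\Ob\times[0,\xi_0]$, and $\psi(\cdot,0)=0$. For $\xi>0$ the equation is a regular linear ODE depending smoothly on the parameter $x$. So $\psi$ extends to a smooth solution on $Q$.

Let $c$ solve $\Delta c=c$ in $\Om$, $c=2(D\psi(\cdot,1)-g)$ on $\pp\Om$, and set $W:=\psi+cZ$. Then $\mathcal LW=R$, and $W$ is admissible because $W(\cdot,0)=c$. Finally, $DW=D\psi-c/2=g$ on $\Gamma$ by \eqref{W0}.
\end{proof}

\subsection{The main term in the whole domain}
Fix $K:=4n+8$. Given $W_1,\dots,W_K\in C^\infty(Q)$, expand $\mathcal E_h(\sum_{j=0}^Kh^jW_j)$ in powers of $h$. The constant term vanishes by \eqref{W0}. For $1\le j\le K$, the coefficient of $h^j$ is $\mathcal LW_j-R_j$, where
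\[
R_j=(2\nabla\rho\cdot\nabla_x+\Delta\rho)DW_{j-1}-(\Delta_x-1)W_{j-2}-2\xi e^{W_0}P_j(W_1,\dots,W_{j-1}).
\]
Here $W_{-1}:=0$, and the $P_j$ are polynomials coming from the exponential, with $P_1=0$. If $W_0,\dots,W_{j-1}$ are admissible, each of the three terms of $R_j$ vanishes at $\xi=0$. So Lemma \ref{ode} gives, one after the other, admissible functions $W_1,\dots,W_K$ with
\begin{equation}\label{Wj}
\mathcal LW_j=R_j\quad\text{in }Q,\qquad DW_j=Y\cdot\nabla_xW_{j-1}\quad\text{on }\Gamma .
\end{equation}
We set
\begin{equation}\label{Wh}
W^h(x,\xi):=\sum_{j=0}^Kh^jW_j(x,\xi)-h^K\rho(x)\,Y(x)\cdot\nabla_xW_K(x,1).
\end{equation}
The main term $U_h$ is the function \eqref{ansatz} with $W=W^h$. Since $W^h$ is a polynomial in $h$ with coefficients in $C^\infty(Q)$, we have
\begin{equation}\label{basic}
\|hU_h-\U_0\|_\infty\le Ch,\qquad 0<V_h=2h^{-2}\xi e^{W^h}\le Ch^{-2}.
\end{equation}

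\subsection{The linearized operator}
The following result is proved in Section \ref{s5}.

\begin{proposition}\label{inv}
There are $h_0,C>0$ and a set $\mathcal H\subset(0,h_0)$, with $|(0,r)\setminus\mathcal H|\le Cr^2$ for $0<r\le h_0$, having the following property. For $h\in\mathcal H$ and $f\in C(\Ob)$, the problem
\begin{equation}\label{lin}
L_h\phi=f\quad\text{in }\Om,\qquad\pp_\nu\phi=0\quad\text{on }\pp\Om
\end{equation}
has a unique solution $\phi=L_h^{-1}f\in W^{2,n}(\Om)\subset C(\Ob)$, and $\|\phi\|_\infty\le Ch^{-2n-1}\|f\|_\infty$.
\end{proposition}

\section{The error estimate}\label{s3}

\begin{lemma}\label{error}
We have $\pp_\nu U_h=0$ on $\pp\Om$ and $\|S_h\|_\infty\le Ch^{K-2}=Ch^{4n+6}$.
\end{lemma}

\begin{proof}
Insert \eqref{Wh} in $1+DW-hY\cdot\nabla_xW$ and restrict to $\Gamma$. The sum in \eqref{Wh} contributes $-h^{K+1}Y\cdot\nabla_xW_K$, by \eqref{W0} and \eqref{Wj}. The last term of \eqref{Wh} does not depend on $\xi$, and contributes $+h^{K+1}Y\cdot\nabla_xW_K$. So $\pp_\nu U_h=0$ by \eqref{bcW}.

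The function $\mathcal E_h(W^h)$ is smooth in $(x,\xi,h)\in Q\times[0,1]$. By construction, its Taylor coefficients at $h=0$ of order less than $K$ vanish, so it is $O(h^K)$. The last term in \eqref{eqW} is zero where $\rho\le\rho_0$, and elsewhere it is $O(\xi)=O(e^{-\rho_0/h})$. Hence $h^2S_h=O(h^K)$.
\end{proof}

\section{The remainder term}\label{s4}

\subsection{The fixed point problem}
Let $h\in\mathcal H$, and consider
\[
\mathcal M(\Phi):=L_h^{-1}\big(S_h+N_h(\Phi)\big)\quad\text{on}\quad
B:=\{\Phi\in C(\Ob):\|\Phi\|_\infty\le h^{2n+4}\}.
\]
By Proposition \ref{inv}, Lemma \ref{error} and \eqref{basic}, we have $\|\mathcal M(0)\|_\infty\le Ch^{2n+5}$ and
\[
\|\mathcal M(\Phi_1)-\mathcal M(\Phi_2)\|_\infty\le Ch^{-2n-1}h^{-2}h^{2n+4}\|\Phi_1-\Phi_2\|_\infty=Ch\,\|\Phi_1-\Phi_2\|_\infty
\]
for $\Phi_1,\Phi_2\in B$. After decreasing $h_0$, the map $\mathcal M$ is thus a contraction of $B$ into itself. Its fixed point $\Phi$ solves \eqref{pbPhi}. So $u_\la:=U_h+\Phi$ solves \eqref{pb}, and it is smooth by elliptic regularity.

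\subsection{Proof of Theorem \ref{main} completed}
Take $\e_0:=\sqrt2\,h_0$ and $\mathcal I:=\sqrt2\,\mathcal H$. Then \eqref{density} holds, and \eqref{unif} follows from \eqref{basic} and $\|\Phi\|_\infty\le1$.

Let $\varphi\in C^\infty(\Ob)$ satisfy $\pp_\nu\varphi=0$. By \eqref{pb}, \eqref{unif}, \eqref{U0} and Green's formula,
\begin{equation}\label{test}
h\int_\Om\la e^{u_\la}\varphi=\int_\Om hu_\la\,(\varphi-\Delta\varphi)\longrightarrow
\int_\Om\U_0\,(\varphi-\Delta\varphi)=-\int_{\pp\Om}\varphi\,\pp_\nu\U_0 .
\end{equation}
Since $h|\ln\la|\to1$, the choice $\varphi=1$ gives the first limit in \eqref{limits}. It also shows that the positive measures $h\la e^{u_\la}dx$ have bounded mass.

The test functions allowed in \eqref{test} are dense in $C(\Ob)$. Indeed, any smooth $\varphi$ is the uniform limit, as $\eta\to0^+$, of the functions $\varphi-\eta\tanh(\rho/\eta)\,Y\cdot\nabla\varphi$, whose normal derivative vanishes. The second limit in \eqref{limits} follows, because $\e=\sqrt2\,h$. \qed

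\section{The linear theory}\label{s5}

It remains to prove Proposition \ref{inv}. We write $V=V_h$, and $\pp_hV$ for the derivative in $h$ at fixed $x$. We also put
\[
t:=\frac\rho h,\qquad \xi=e^{-t},\qquad T:=\tanh\frac t2=\frac{1-\xi}{1+\xi}\in[0,1),\qquad
T'=\frac{1-T^2}2=\frac{2\xi}{(1+\xi)^2},
\]
where a prime denotes $d/dt$. Let $\Om_h:=\{x\in\Ob:\rho(x)<\sqrt h\}$. We assume $\sqrt h<\rho_0$.

\subsection{The potential}

\begin{lemma}\label{pot}
In $\Om_h$ we have
\begin{gather*}
V=h^{-2}|\nabla\rho|^2\,T'\,\big(1+O(\sqrt h)\big),\\
hY\cdot\nabla V=-V\big(T+O(h)\big),\qquad -h\,\pp_hV=V\big(2-tT+O(\sqrt h)\big).
\end{gather*}
Outside $\Om_h$, the quantities $V$, $\nabla V$ and $\pp_hV$ are $O(h)$.
\end{lemma}

\begin{proof}
The first formula follows from \eqref{basic} and \eqref{W0}, since $W^h=W_0+O(h)$ and $A=1+O(\rho)$. Next, differentiating $\ln V=\ln2-2\ln h-t+W^h(x,e^{-t})$ gives, in all of $\Ob$,
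\[
h\nabla\ln V=-(1+DW^h)\nabla\rho+O(h),\qquad -h\,\pp_h\ln V=2-t\,(1+DW^h)+O(h).
\]
Moreover, $\rho\xi=hte^{-t}\le h$, and so
\[
1+DW^h=Z+O(h)=T+O(\rho\xi)+O(h)=T+O(h).
\]
This gives the other two formulas, because $Y\cdot\nabla\rho=1$ and $t\le h^{-1/2}$ in $\Om_h$. Outside $\Om_h$ we have $V\le Ch^{-2}e^{-1/\sqrt h}$, while $\nabla\ln V$ and $\pp_h\ln V$ are $O(h^{-2})$.
\end{proof}

\subsection{An inequality for the eigenfunctions}
The function $2-tT$ changes sign, so $V$ is not monotone in $h$. The key point is that it is monotone on average against any eigenfunction with a small eigenvalue.

\begin{lemma}\label{key}
There is $h_0>0$ such that the following holds for $0<h<h_0$. If $|\mu|\le\frac12$ and $\phi\in C^\infty(\Ob)$ is a real solution of $L_h\phi=\mu\phi$ in $\Om$, $\pp_\nu\phi=0$ on $\pp\Om$, then
\[
-\int_\Om h\,\pp_hV\,\phi^2\ge\frac1{20}\int_\Om\phi^2 .
\]
\end{lemma}

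\begin{proof}
Put $a:=1-\mu\in[\frac12,\frac32]$ and $q:=V-a$, so that $\Delta\phi+q\phi=0$. Testing with $\phi$ gives
\begin{equation}\label{energy}
\int_\Om|\nabla\phi|^2+\frac12\int_\Om\phi^2\le\int_\Om V\phi^2 .
\end{equation}

\emph{Step 1: The multiplier.}
For a Lipschitz vector field $X$ and a smooth function $G$ on $\Ob$, let
\[
J:=(2X\cdot\nabla\phi-G\phi)\nabla\phi-(|\nabla\phi|^2-q\phi^2)X+\tfrac12\phi^2\nabla G .
\]
The field $J$ is Lipschitz, and the equation for $\phi$ gives, almost everywhere,
\begin{equation}\label{div}
\begin{aligned}
\dv J={}&2\sum_{i,j}\pp_iX_j\,\pp_i\phi\,\pp_j\phi-(G+\dv X)|\nabla\phi|^2\\
&+\Big[q\,(G+\dv X)+X\cdot\nabla V+\tfrac12\Delta G\Big]\phi^2 .
\end{aligned}
\end{equation}
We choose
\[
X:=\big(\min\{\rho,\sqrt h\}+hk(t)\big)Y,\qquad G:=1+k'(t),\qquad k:=\tfrac14(1-T-3T^2).
\]
The term $\rho Y$ dilates the normal variable and will produce the factor $2-tT$. The correction $k$ will make the inequality strict. From $T'=\frac12(1-T^2)$ we compute
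\begin{gather*}
k'=-\tfrac14T'\,(1+6T),\qquad k''=-\tfrac14T'\,(3-T-9T^2),\\
k'''=\tfrac18T'\,(1+24T-3T^2-36T^3).
\end{gather*}
Hence $k',k'',k'''=O(T')$, and
\begin{equation}\label{k}
G\ge\frac18,\qquad k(0)=\frac14,\qquad k''(0)=-\frac38,\qquad
2k'-Tk+\frac{k'''}{2T'}=\frac{5T^2-4T-3}{16}\le-\frac18 .
\end{equation}
The last inequality holds because the quadratic is convex in $T\in[0,1]$, and takes the values $-\frac3{16}$ and $-\frac18$ at the endpoints.

\emph{Step 2: The boundary term.}
On $\pp\Om$ we have $\pp_\nu\phi=0$, $X=\frac h{4b}\nu$ and $\pp_\nu G=-\frac{3b}{8h}$. By Lemma \ref{pot}, we also have $q\le V=\frac{b^2}{2h^2}(1+O(\sqrt h))$ there. Thus
\[
J\cdot\nu\le\Big(\frac{hq}{4b}-\frac{3b}{16h}\Big)\phi^2\le\frac bh\Big(\frac18-\frac3{16}+O(\sqrt h)\Big)\phi^2\le0 .
\]
Since $\nu$ is the inner normal, the divergence theorem yields
\begin{equation}\label{pos}
\int_\Om\dv J\ge0 .
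\end{equation}

\emph{Step 3: The divergence.}
We claim that, almost everywhere in $\Om$,
\begin{equation}\label{pointwise}
\dv J\le\Big(-h\,\pp_hV-\frac V8\Big)\phi^2+C\sqrt h\,\big(|\nabla\phi|^2+V\phi^2\big).
\end{equation}
In $\Om_h$ we have $X=h(t+k)Y$ with $h(t+k)=O(\sqrt h)$. Therefore
\[
\pp_iX_j=G\,\frac{\pp_i\rho\,\pp_j\rho}{|\nabla\rho|^2}+O(\sqrt h),\qquad G+\dv X=2G+O(\sqrt h)>0 .
\]
By the Cauchy--Schwarz inequality, the right side of the first line of \eqref{div} is at most $C\sqrt h\,|\nabla\phi|^2$. For the second line, $q\le V$ and Lemma \ref{pot} give
\begin{align*}
q\,(G+\dv X)&\le V\big(2+2k'+O(\sqrt h)\big),\\
X\cdot\nabla V&=V\big(-tT-Tk+O(\sqrt h)\big),\\
\tfrac12\Delta G=\frac{|\nabla\rho|^2}{2h^2}\,k'''+\frac{\Delta\rho}{2h}\,k''&=V\Big(\frac{k'''}{2T'}+O(\sqrt h)\Big).
\end{align*}
By \eqref{k}, the sum of these three terms is at most $V(2-tT-\frac18+C\sqrt h)$. The formula for $\pp_hV$ in Lemma \ref{pot} now gives \eqref{pointwise} in $\Om_h$.

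Where $\rho>\sqrt h$ we have $T'\le2e^{-1/\sqrt h}$. So $\pp_iX_j=O(\sqrt h)$, $G=1+O(h)$ and $\Delta G=O(h)$ there. By \eqref{div} and Lemma \ref{pot},
\[
\dv J\le-(1-C\sqrt h)|\nabla\phi|^2-(a-C\sqrt h)\phi^2\le-\tfrac14\phi^2,
\]
whereas $-h\,\pp_hV-V/8=O(h)$. This proves \eqref{pointwise}.

\emph{Step 4: Conclusion.}
Integrating \eqref{pointwise} and using \eqref{pos} and \eqref{energy}, we obtain for small $h$
\[
-\int_\Om h\,\pp_hV\,\phi^2\ge\Big(\frac18-2C\sqrt h\Big)\int_\Om V\phi^2\ge\frac1{10}\int_\Om V\phi^2\ge\frac1{20}\int_\Om\phi^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{inv}}
Take $h_0\le\frac12$ as in Lemma \ref{key}. With the Neumann condition, $L_h$ is self-adjoint in $L^2(\Om)$ and has compact resolvent. Let $\mu_1(h)\le\mu_2(h)\le\cdots$ be its eigenvalues, repeated according to multiplicity, and define
\[
\mathcal H:=\{h\in(0,h_0):\ |\mu_j(h)|\ge h^{n+1}\ \text{ for all }j\}.
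\]

\emph{Step 1: The small eigenvalues increase.}
By the min-max principle, $|\mu_j(h)-\mu_j(\tilde h)|\le\|V_h-V_{\tilde h}\|_\infty$. So each $\mu_j$ is locally Lipschitz. Let $h$ be a point where $\mu_j$ is differentiable. Take $h_i\to h$, $h_i\ne h$, and $L^2$-normalized eigenfunctions $\phi_i$ for $\mu_j(h_i)$. These are bounded in $H^1(\Om)$. Hence a subsequence converges, weakly in $H^1$ and strongly in $L^2$, to a normalized eigenfunction $\phi$ for $\mu_j(h)$, which is smooth by elliptic regularity. By symmetry,
\[
\big(\mu_j(h_i)-\mu_j(h)\big)\int_\Om\phi_i\phi=-\int_\Om(V_{h_i}-V_h)\,\phi_i\phi .
\]
Dividing by $h_i-h$ and passing to the limit gives the Hellmann--Feynman formula $\frac{d\mu_j}{dh}=-\int_\Om\pp_hV\,\phi^2$. By Lemma \ref{key},
\begin{equation}\label{speed}
\frac{d\mu_j}{dh}\ge\frac1{20h}\qquad\text{for almost every $h\in(0,h_0)$ with }|\mu_j(h)|\le\tfrac12 .
\end{equation}

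\emph{Step 2: The exceptional set.}
Fix $r\in(0,h_0]$, and put
\[
I:=[r/2,r),\qquad\delta:=r^{n+1},\qquad E_j:=\{h\in I:|\mu_j(h)|<\delta\}.
\]
Then $I\setminus\mathcal H\subset\bigcup_jE_j$. The truncation $\max\{-\delta,\min\{\mu_j,\delta\}\}$ is Lipschitz on $I$. Its derivative vanishes almost everywhere outside $E_j$, and by \eqref{speed} it is at least $1/(20r)$ almost everywhere in $E_j$. Its total increase is at most $2\delta$. Hence $|E_j|\le40\,r\delta$.

Let $\sigma_j$ be the Neumann eigenvalues of $-\Delta$ in $\Om$. By Weyl's law,
\begin{equation}\label{weyl}
\#\{j:\sigma_j\le\Lambda\}\le C\Lambda^{n/2}\qquad\text{for }\Lambda\ge1 .
\end{equation}
The min-max principle and \eqref{basic} give $\mu_j(h)\ge\sigma_j+1-Cr^{-2}$ for $h\in I$. So at most $Cr^{-n}$ of the sets $E_j$ are nonempty, and
\[
|I\setminus\mathcal H|\le Cr^{-n}\,r\,\delta=Cr^2 .
\]
Applying this to $r,r/2,r/4,\dots$ and summing, we get $|(0,r)\setminus\mathcal H|\le Cr^2$.

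\emph{Step 3: The uniform bound.}
Let $h\in\mathcal H$ and $f\in C(\Ob)$. By the definition of $\mathcal H$, problem \eqref{lin} has a unique weak solution $\phi$, and $\|\phi\|_{L^2}\le h^{-n-1}\|f\|_{L^2}$. By elliptic regularity, $\phi\in W^{2,n}(\Om)$. We apply the $L^n$ estimate for the Neumann problem $-\Delta\phi+\phi=f+V\phi$, followed by interpolation and Young's inequality:
\begin{align*}
\|\phi\|_\infty\le C\|f+V\phi\|_{L^n}
&\le C\|f\|_\infty+Ch^{-2}\|\phi\|_\infty^{1-2/n}\|\phi\|_{L^2}^{2/n}\\
&\le C\|f\|_\infty+\tfrac12\|\phi\|_\infty+Ch^{-n}\|\phi\|_{L^2}.
\end{align*}
Therefore $\|\phi\|_\infty\le Ch^{-2n-1}\|f\|_\infty$. \qed

\end{document}
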